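\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{nc}{Necessary Condition}
\newcommand{\eps}{\varepsilon}

\title{The Visibility Graphs of Simple Polygons Have No\\ Monadic Second-Order Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no finite list of conditions expressible in counting monadic second-order logic characterizes the visibility graphs of simple polygons. This holds even for graphs of bounded degree and bandwidth, and even if the conditions may refer to the boundary cycle, the designated blockers and the orientation of every triple of vertices. In particular, the characterization of Gibson, Krohn and Wang for pseudo-polygons cannot be completed to one for simple polygons by adding such conditions. We also prove that a characterization by locally checkable labels needs $\Omega(n)$ bits per vertex. Both results are unconditional. They come from a family of monotone polygons whose visibility graphs evaluate two continued fractions and compare them.
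\end{abstract}

\section{Introduction}
Many problems in computational geometry, such as guarding a gallery or finding shortest paths, depend on a polygon mainly through which of its points see one another. One would like to solve them from a list of combinatorial rules that visibility obeys, without returning to coordinates. For nearly forty years there have been attempts to write down a complete list. We show that, in a precise and broad sense, there is none.

\medskip\noindent\textbf{Visibility Graphs.} Two vertices of a simple polygon \emph{see} each other if the segment between them stays in the polygon, and the \emph{visibility graph} has these pairs as its edges. The \emph{characterization problem} asks for necessary and sufficient conditions for a graph, usually given with its boundary cycle, to arise in this way; see \cite{GG}. Ghosh \cite{G88} conjectured that three conditions suffice. Everett and Corneil \cite{EC} refuted this, and also ruled out a characterization by finitely many forbidden induced subgraphs. After a further counterexample \cite{ALP}, Ghosh \cite{G97} added a fourth condition and renewed the conjecture. Streinu \cite{S} refuted that version as well. These results left open the possibility that further conditions would finish the list.

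\medskip\noindent\textbf{Pseudo-polygons.} O'Rourke and Streinu \cite{OS} replaced the lines through pairs of vertices by pseudo-lines, obtaining \emph{pseudo-polygons}. For these the problem is solved. Gibson, Krohn and Wang \cite{GKW} characterized their visibility graphs by five conditions on an assignment of blocking vertices to invisible pairs, and the graphs can be recognized in polynomial time when the boundary cycle is given \cite{AGKW}. Streinu \cite{S} had found an infinite family of pseudo-polygon visibility graphs that no simple polygon realizes, and Ameer et al.\ \cite{AGKSW} found such an example for terrains. The question left by \cite{GKW} is therefore which conditions must be added to the five in order to capture straight lines.

\medskip\noindent\textbf{Our Results.} We allow as a \emph{condition} any sentence of counting monadic second-order logic about the graph, the boundary order, the blockers and the orientations of triples. This covers the five conditions of \cite{GKW} and any finite set of forbidden configurations. It also covers statements about cycles, reflex chains and shortest paths of unbounded length, so an infinite family of counterexamples does not by itself rule out such a characterization. We prove the following.
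\begin{itemize}
\item Every finite list of necessary conditions is passed by some pseudo-polygon visibility graph of bandwidth at most $60$ that is not isomorphic to the visibility graph of any simple polygon (Theorem~\ref{thm:main}).
\item Suppose instead that each vertex may carry an arbitrary label, and that an arbitrary test is applied to each neighborhood of constant radius. Then a characterization needs labels of $\Omega(n)$ bits (Theorem~\ref{thm:local}).
\item Realizability of order types is not definable in this logic either (Corollary~\ref{cor:ot}).
\end{itemize}
These theorems use no complexity assumption. They do not exclude characterizations that use global arithmetic or quantify over arbitrary relations.

The closest geometric precedents are \cite{S,AGKSW}, where visibilities force inequalities that cannot all hold. Our new ingredient is a stage of constant size that applies $\rho\mapsto\rho+1$ or $\rho\mapsto\rho/(\rho+1)$ to a ratio, with an error that always has the same sign and can be made arbitrarily small. These stages can be chained inside one polygon. The final step is a standard cut-and-paste argument. Arguments of that kind show that representability of matroids is not monadically definable \cite{MNW,FMM}, and they give lower bounds for local certificates \cite{GS}, including for other geometric graph classes \cite{DELMR}.

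\section{Preliminaries}
As in \cite{GKW}, polygons are in general position: no three vertices are collinear. We write $(X,Y)$ for coordinates and $[xyz]=\det(y-x,z-x)$. We use two standard facts about a simple polygon.
\begin{enumerate}
\item[(F1)] Three pairwise visible vertices bound a triangle inside the polygon. If $x,y,z$ is their counterclockwise order on the boundary, then $[xyz]>0$.
\item[(F2)] The segments from a vertex to the vertices it sees appear in its interior angle in boundary order.
\end{enumerate}
We call $(o;x_1,\dots,x_m)$ a \emph{fan} if these vertices occur in this counterclockwise order, $o$ sees every $x_j$, and $x_1$ sees $x_m$.

\begin{lemma}\label{lem:fan}
In a fan, $[ox_jx_l]>0$ whenever $j<l$. Suppose that $x,y,z$ occur in this order among $x_1,\dots,x_m$, that $y$ sees $x$ and $z$, and that $x$ does not see $z$. Then $y$ is interior to the triangle $oxz$, and $[xyz]<0$.
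\end{lemma}
\begin{proof}
By (F1) and (F2), the segments $ox_j$ lie in counterclockwise order in the angle at $o$ of the triangle $ox_1x_m$, which is less than $\pi$. The triangles $oxy$ and $oyz$ form a quadrilateral inside the polygon that is convex at $o$. It does not contain the segment $xz$, so it is reflex at $y$.
\end{proof}

The quantity we will track is the following. For a triple of points $z=(z_0,z_1,z_2)$ and two further points $e,f$, put
\[
R(e,f;z)=K(e)\,H(e,f),\qquad K(e)=\frac{[ez_1z_2]}{[ez_0z_1]},\qquad H(e,f)=H(f,e)=\frac{[efz_0]}{[efz_2]}.
\]
It is invariant under all affine maps, and reversing the triple inverts it. If the line $ef$ is the $X$-axis and $t_e(x)=(X(x)-X(e))/Y(x)$, then
\begin{equation}\label{eq:cot}
R(e,f;z)=\frac{t_e(z_2)-t_e(z_1)}{t_e(z_1)-t_e(z_0)}.
\end{equation}
The Grassmann--Pl\"ucker relation $[oex][ofy]-[ofx][oey]=[oef][oxy]$ gives
\begin{align}
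H(o,e)-H(o,f)&=\frac{[ofe]\,[oz_2z_0]}{[oez_2]\,[ofz_2]},\label{eq:H}\\
K(e)-K(f)&=\frac{[z_1ef]\,[z_2z_1z_0]}{[ez_1z_0]\,[fz_1z_0]}.\label{eq:K}
\end{align}

We now say precisely what a condition is. Following \cite{GKW}, a vertex $z$ is the \emph{designated blocker} of the invisible pair $(x,y)$ if $x$ sees $z$ and the ray from $x$ through $z$ first leaves the polygon through the boundary arc between $x$ and $y$ that avoids $z$. The \emph{description} of a polygon is its vertex set with four relations: visibility, counterclockwise boundary order, ``$z$ is the designated blocker of $(x,y)$'', and $[xyz]>0$.

A \emph{condition} is a sentence built from these relations, equality and the Boolean connectives. It may quantify over vertices, visible pairs, and sets of either, and it may test the size of a set modulo a fixed integer. A finite list of conditions is equivalent to one condition. We will use two published results.

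\begin{theorem}[\cite{GKW}]\label{thm:gkw}
A graph with a given Hamiltonian cycle is the visibility graph of a pseudo-polygon with that boundary if and only if some assignment of candidate blockers to its invisible pairs satisfies Necessary Conditions 1--5 of \cite{GKW}. The designated blockers of a pseudo-polygon form such an assignment.
\end{theorem}

The definition of a candidate blocker and the five conditions quantify only over vertices. So there is a condition $\Phi_0$, true of every simple polygon, saying that the cyclic order is a Hamiltonian cycle of the graph and that the blocker relation is such an assignment. We use $\Phi_0$ only to show that our counterexamples come from pseudo-polygons.

\begin{theorem}[B\"uchi, Elgot, Trakhtenbrot; see \cite{CE}]\label{thm:buchi}
The words over a finite alphabet that satisfy a given sentence of counting monadic second-order logic are the words accepted by some deterministic finite automaton.
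\end{theorem}

\section{Necessary Conditions}\label{sec:nc}
In this section we define a pattern of visible and invisible pairs, and derive three numerical conditions on any polygon that contains it. Let
\[
F_0(\rho)=\rho+1,\qquad F_1(\rho)=\frac{\rho}{\rho+1}.
\]
Let $W_k$ be the set of binary words $w=w_1\cdots w_k$ with $w_1=0$. The \emph{value} of $w$ is $r(w)=F_{w_k}(\cdots F_{w_1}(0)\cdots)$. These values form a level of the Calkin--Wilf tree \cite{CW}. The $2^{k-1}$ values are distinct, since $F_0$ and $F_1$ are injective and map the positive reals into $(1,\infty)$ and $(0,1)$ respectively. The set of values is closed under inversion, since $F_0(1/\rho)=1/F_1(\rho)$.

\medskip\noindent\textbf{The Pattern.} Fix $w,w^*\in W_k$. The left half of the pattern $\Pi(w,w^*)$ has a vertex $u_0$ and, for each \emph{stage} $i=1,\dots,k$, two sequences of vertices
\[
B_i=(\beta_i,a_i,c_i,q_{i,2},q_{i,1},q_{i,0},u_i),\qquad T_i=(p_{i,0},p_{i,1},p_{i,2},p_{i,3},b_i,\alpha_i).
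\]
The right half is a starred copy, and there are three middle vertices $m_0,m_1,m_2$. Writing a bar for reversal, the \emph{bottom} and \emph{top} chains are
\[
u_0,B_1,\dots,B_k,\overline{B^*_k},\dots,\overline{B^*_1},u_0^*
\quad\text{and}\quad
u_0,T_1,\dots,T_k,m_0,m_1,m_2,\overline{T^*_k},\dots,\overline{T^*_1},u^*_0 .
\]
The counterclockwise order runs along the bottom chain and back along the top chain. We set $\beta_{k+1}=u_k^*$, $p_{k+1,j}=m_j$, $\beta^*_{k+1}=u_k$ and $p^*_{k+1,j}=m_{2-j}$.

When discussing stage $i$ we drop the index $i$, and write $u^-=u_{i-1}$, $v=\beta_{i+1}$, $p'_j=p_{i+1,j}$ and $\omega=w_i$. The counterclockwise order of the vertices concerned is
\[
\alpha,\ b,\ p_3,\ p_2,\ p_1,\ p_0,\ u^-,\ \beta,\ a,\ c,\ q_2,\ q_1,\ q_0,\ u,\ v,\ p'_2,\ p'_1,\ p'_0 .
\]
Stage $i$ requires the following visible pairs (V) and invisible pairs (I).
\begin{enumerate}
\item[(V1)] Consecutive vertices of $B_i$, of $T_i$ and of $(p'_0,p'_1,p'_2)$, and the pairs $\alpha\beta$ and $q_0q_2$.
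\item[(V2)] Each of $\alpha,\beta$ with each of $u^-,p_0,p_1,p_2,p_3,c,q_0,q_1,q_2,u$.
\item[(V3)] $u$ with $a,c,q_1,q_2,v,p'_0,p'_1,p'_2$, and $u^-$ with $b,p_0,p_1,p_2,p_3$.
\item[(V4)] $c$ with $v,p'_1,p'_2$, and $v$ with $p'_0,p'_1,p'_2$.
\item[(V5)] $p_0q_0,\ p_\omega q_1,\ p_3q_2$, and $q_1p'_0,\ q_1p'_1,\ q_2p'_1$.
\item[(I1)] $\alpha a,\ \beta b,\ aq_2,\ cq_1,\ cq_0,\ bp_2,\ p_3p_1,\ p_2p_0,\ p'_2p'_0$.
\item[(I2)] $p_{\omega+1}q_1,\ p_2q_2$, and $q_0p'_0,\ q_2p'_2$.
\end{enumerate}
The right half has the starred requirements, with $w^*$ in place of $w$. A simple polygon \emph{fits} $\Pi(w,w^*)$ if it has vertices with these names in this counterclockwise order, possibly among other vertices, that meet all the requirements. Its mirror image then fits $\Pi(w^*,w)$.

For the rest of this section, fix a polygon that fits the pattern. We write $p,q,p'$ for the triples with indices $0,1,2$. We call the diagonal $\alpha\beta$ a \emph{slit}. The first condition says that looking through the slit applies $F_\omega$.

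\begin{nc}\label{nc:slit}
In every stage, $R(\beta,\alpha;p)>0$ and $R(\alpha,\beta;q)>F_\omega\big(R(\beta,\alpha;p)\big)$.
\end{nc}
\begin{proof}
Choose coordinates with $\alpha=(0,0)$ and $\beta=(s,0)$, where $s>0$. By (F1), the vertices $c$ and $q_j$ are above the $X$-axis and the $p_j$ are below it. The fans $(u;\alpha,\beta,a,q_0)$ and $(u^-;\beta,\alpha,b,p_0)$, with the invisible pairs $\alpha a$ and $\beta b$, give $[\alpha\beta a]<0$ and $[\beta\alpha b]<0$. So $a$ is below the axis and $b$ is above it.

In the fan $(\beta;a,c,q_2,q_1,q_0,u)$, Lemma~\ref{lem:fan} puts $c$ inside the triangle $\beta aq_2$, so $Y(c)<Y(q_2)$. It also puts $q_2$ inside $\beta cq_1$, and hence
\begin{equation}\label{eq:tq}
0<Y(q_2)<Y(q_1).
\end{equation}
Likewise, in the fan $(\alpha;b,p_3,p_2,p_1,p_0,u^-)$, the vertex $p_3$ is inside $\alpha bp_2$, the vertex $p_2$ is inside $\alpha p_3p_1$, and $p_1$ is inside $\alpha p_2p_0$. Hence
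\begin{equation}\label{eq:tp}
0>Y(p_3)>Y(p_2)>Y(p_1)>Y(p_0).
\end{equation}

By (F2), both $t_\alpha$ and $t_\beta$ increase with the index along the $p_j$ and along the $q_j$. In particular $R(\beta,\alpha;p)>0$. The triangles $\alpha p_j\beta$ and $\alpha\beta q_l$ lie in the polygon on opposite sides of the slit, so $p_j$ sees $q_l$ exactly when their segment crosses the slit. That is,
\begin{equation}\label{eq:see}
p_j\text{ sees }q_l\iff t_\alpha(p_j)<t_\alpha(q_l)\ \text{ and }\ t_\beta(q_l)<t_\beta(p_j).
\end{equation}
We apply this to (V5) and (I2).
\begin{itemize}
\item Since $p_0$ sees $q_0$, we have $t_\alpha(p_0)<t_\alpha(q_0)$.
\item Since $p_\omega$ sees $q_1$, we have $t_\beta(q_1)<t_\beta(p_\omega)<t_\beta(p_{\omega+1})$. As $p_{\omega+1}$ does not see $q_1$, it follows that $t_\alpha(q_1)<t_\alpha(p_{\omega+1})$.
\item Since $p_3$ sees $q_2$, we have $t_\alpha(p_2)<t_\alpha(p_3)<t_\alpha(q_2)$. As $p_2$ does not see $q_2$, it follows that $t_\beta(p_2)<t_\beta(q_2)$.
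\end{itemize}
Write $\Delta_e(x,y)=t_e(y)-t_e(x)$, and note that $\Delta_\alpha(x,y)-\Delta_\beta(x,y)=s\,(1/Y(y)-1/Y(x))$. With \eqref{eq:tq} and \eqref{eq:tp}, the inequalities above give
\begin{align*}
\Delta_\alpha(q_1,q_2)&>\Delta_\beta(q_1,q_2)>\Delta_\beta(p_\omega,p_2)>0,\\
0<\Delta_\alpha(q_0,q_1)&<\Delta_\alpha(p_0,p_{\omega+1})<\Delta_\beta(p_0,p_{\omega+1}).
\end{align*}
By \eqref{eq:cot}, $R(\alpha,\beta;q)>\Delta_\beta(p_\omega,p_2)/\Delta_\beta(p_0,p_{\omega+1})$. For both values of $\omega$, the right side equals $F_\omega(R(\beta,\alpha;p))$.
\end{proof}

The second condition says that the ratio can only grow on its way past $u$ to the next slit.

\begin{nc}\label{nc:relay}
In every stage, $R(\alpha,\beta;q)<R(u,v;p')<R(v,u;p')$. If $i<k$, then also $R(v,u;p')<R(\beta_{i+1},\alpha_{i+1};p')$.
\end{nc}
\begin{proof}
We first compare $q$ and $p'$ as seen from $u$. The fans $(q_1;q_0,u,p'_0,\alpha)$ and $(p'_1;c,q_2,u,p'_2)$ give $[q_0up'_0]<0$ and $[q_2up'_2]<0$, while (F1) gives $[q_1up'_1]>0$. Let $\theta(x)\in(0,2\pi)$ be the counterclockwise angle from the ray $uv$ to the ray $ux$. By (F1) and (F2),
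\[
\theta(p'_2)<\theta(p'_1)<\theta(p'_0)<\theta(q_2)<\theta(q_1)<\theta(q_0),\qquad\theta(p'_0)<\pi .
\]
The three orientations say that $\theta(q_j)-\theta(p'_j)$ is greater than $\pi$ for $j=0,2$ and less than $\pi$ for $j=1$. So every $\theta(q_j)$ exceeds $\pi$, which means $[uvq_j]<0$. Moreover $t=\cot\theta$ satisfies
\[
t(q_0)<t(p'_0)<t(p'_1)<t(q_1)<t(q_2)<t(p'_2).
\]
By \eqref{eq:cot}, $R(u,v;q)<R(u,v;p')$.

Next consider the functions $K$ and $H$ of the triple $q$. By (F1), $K(\alpha)$ and $H(\alpha,\beta)$ are positive. All four brackets in \eqref{eq:K} with $(e,f)=(u,\alpha)$ are positive by (F1), so $K(\alpha)<K(u)$. We claim that
\[
H(\alpha,\beta)<H(\alpha,c)<H(c,u)<H(u,v).
\]
The three inequalities are instances of \eqref{eq:H}, with the following signs.
\[
\begin{array}{c|cccc}
(o,e,f)&[ofe]&[oq_2q_0]&[oeq_2]&[ofq_2]\\\hline
(\alpha,c,\beta)&+&+&+&+\\
(c,u,\alpha)&-&-&-&-\\
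(u,v,c)&-&+&-&+
\end{array}
\]
Here $[cq_2q_0]<0$ comes from the fan $(\beta;a,c,q_2,q_0,u)$ and the invisible pair $cq_0$, and $[uvq_2]<0$ was shown above. The other ten signs come from (F1). Thus $R(\alpha,\beta;q)<R(u,v;q)<R(u,v;p')$.

Finally consider the functions $K$ and $H$ of the triple $p'$. By (F1), $K(u)$ and $H(u,v)$ are positive. The fan $(u;v,p'_2,p'_1,p'_0)$ gives $[p'_2p'_1p'_0]<0$. In \eqref{eq:K} with $(e,f)=(v,u)$ we also have $[p'_1vu]<0$ and a positive denominator. So $K(u)<K(v)$, and $R(u,v;p')<R(v,u;p')$. If $i<k$, apply \eqref{eq:H} with $(o,e,f)=(v,\alpha_{i+1},u)$. By (F1) the signs, in the order of the table, are $-,+,+,-$. So $H(v,u)<H(v,\alpha_{i+1})$, which gives the last inequality.
\end{proof}

\begin{nc}\label{nc:product}
If a simple polygon fits $\Pi(w,w^*)$, then $r(w)\,r(w^*)<1$.
\end{nc}
\begin{proof}
The maps $F_0$ and $F_1$ are increasing on $[0,\infty)$. So the first two conditions give $R(\alpha_k,\beta_k;q_k)>r(w)$ by induction on the stage. Necessary Condition~\ref{nc:relay} for stage $k$ then gives $R(u_k^*,u_k;(m_0,m_1,m_2))>r(w)$. Applied to the mirror image, its first inequality gives $R(u_k^*,u_k;(m_2,m_1,m_0))>r(w^*)$. These two ratios are reciprocal.
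\end{proof}

\section{Proving the Inequality is Sufficient}\label{sec:suff}
Now suppose that $r(w)r(w^*)<1$. We construct a polygon $P(w,w^*)$ that fits the pattern. The vertices $p_j$ and $q_j$ of each stage will form two tiny clusters, and we begin by choosing their offsets within the clusters.

\begin{lemma}\label{lem:numbers}
Let $\mu_{k+1,0}<\mu_{k+1,1}<\mu_{k+1,2}$ be reals whose second gap divided by their first gap exceeds $r(w)$. Then for $1\le i\le k$ there are reals $\delta_i>0$, $\mu_{i,0}<\dots<\mu_{i,3}$ and $\lambda_{i,0}<\lambda_{i,1}<\lambda_{i,2}$ with the following properties.
\begin{enumerate}
\item[(a)] $\lambda_{i,l}-\mu_{i,j}$ lies in $(0,\delta_i)$ for the pairs $p_jq_l$ in (V5), and outside $[0,\delta_i]$ for those in (I2).
\item[(b)] $5\lambda_{i,l}-3\mu_{i+1,j}$ is positive for the pairs $q_lp'_j$ in (V5), and negative for those in (I2).
\end{enumerate}
\end{lemma}
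\begin{proof}
Ignore the prescribed final triple for the moment. For small $\eta>0$, start with $(\mu_{1,0},\mu_{1,1},\mu_{1,2})=(0,1,1+\eta)$. In each stage put $\delta=\mu_{\omega+1}-\mu_\omega$, $\mu_3=\mu_2+\delta/2$, and
\[
(\lambda_0,\lambda_1,\lambda_2)=(\mu_0+\eta,\ \mu_{\omega+1}-\eta,\ \mu_2+\delta+\eta),\qquad
(\mu'_0,\mu'_1,\mu'_2)=\tfrac53(\lambda_0+\eta,\ \lambda_1-\eta,\ \lambda_2+\eta),
\]
where $\mu'_j=\mu_{i+1,j}$. At $\eta=0$ each stage applies $F_\omega$ to the ratio of the two gaps. Since $w_1=0$, every $\delta$ and all the gaps produced are then positive. So for small $\eta>0$, properties (a) and (b) hold and the final ratio is below the prescribed one.

Increase $\mu_{k+1,2}$ until the ratio is the prescribed one. This preserves (b). Then replace each $\mu$ and $\lambda$ with first index $i$ by $\kappa$ times itself plus $(5/3)^i\tau$, and each $\delta_i$ by $\kappa\delta_i$. For $\kappa>0$ this preserves (a) and (b), and suitable $\kappa,\tau$ give the prescribed triple.
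\end{proof}

Choose $\rho$ with $r(w)<\rho<1/r(w^*)$. Apply the lemma to $w$ with final triple $(-1,0,\rho)$, and to $w^*$ with final triple $(-\rho,0,1)$.

\medskip\noindent\textbf{Placing the Vertices.} Let $\varphi(X,Y)=(X+8,\,Y+4X+40)$. Each stage has its own coordinate \emph{frame}: the point with coordinates $x$ in frame $i+1$ has coordinates $\varphi(x)$ in frame $i$. Let $\eps>0$ be sufficiently small in terms of the numbers just chosen. In frame $i$ put
\begin{gather*}
u^-=(-4,-10),\quad b=(-1,1),\quad\alpha=(0,0),\quad\beta=(\eps\delta/4,0),\\
a=(1,-3),\quad c=(2,2),\quad u=(4,14),\\
p_j=(-3,-6)+\eps\mu_j(2,5)+(0,\eps^2\mu_j^2),\qquad
q_j=(3,6)-\eps\lambda_j(1,3)+(0,\eps^2\lambda_j^2).
\end{gather*}
This is consistent, because $\varphi(-4,-10)=(4,14)$. In frame $i$ the next cluster is
\[
p'_j=(5,22)+\eps\mu'_j(2,13)+(0,\eps^2\mu_j'^2),
\]
and for $i=k$ we use this formula to place $m_0,m_1,m_2$. For $i<k$ we have $b_{i+1}=(7,37)$, $\alpha_{i+1}=(8,40)$ and $v=(8,40)+O(\eps)$.

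Build the right half in the same way from $w^*$, and move it by the affine reflection
\[
\sigma(X,Y)=(10-X,\ Y+13(5-X))
\]
of frame $k$. This map fixes $(5,22)$, fixes vertical vectors and reverses the vector $(2,13)$. So the two halves agree on the middle vertices, and in stage $k$ we have $v=\sigma(4,14)=(6,27)$.

Both chains are $X$-monotone. In frame $i$, the vertices of $B_i$ are below the top edge $\alpha p'_0$. The vertices of $T_{i+1}$, or the middle vertices if $i=k$, are above the bottom edge $uv$. The same holds for $T_1$ and the edge $u_0\beta_1$. So the chains bound a simple monotone polygon. Two of its vertices see each other exactly when their segment passes above the bottom vertices, and below the top vertices, that lie between them in abscissa. All claims below rest on strict inequalities, so they survive a small perturbation, which we apply at the end to remove collinear triples.

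\begin{lemma}\label{lem:fits}
This polygon fits $\Pi(w,w^*)$.
\end{lemma}
\begin{proof}
By symmetry it is enough to check a stage of the left half, in its own frame.

The $\eps^2$ terms put each cluster on the graph of a strictly convex function. So $q_0$ sees $q_2$, while $p_3p_1$, $p_2p_0$ and $p'_2p'_0$ are invisible. As $\eps\to0$, the edges within the clusters $q$, $p$ and $p'$ approach the lines
\[
\ell_q:\ Y=3X-3,\qquad \ell_p:\ Y=\tfrac52X+\tfrac32,\qquad \ell_{p'}:\ Y=\tfrac{13}2X-\tfrac{21}2 .
\]
The points $\alpha,\beta,u,p'_j$ are above $\ell_q$. The points $\alpha,\beta,u^-$ are below $\ell_p$, and $c,q_j,u,v$ are below $\ell_{p'}$. So the cluster in question does not block the view of any of its own vertices from these points. On the other hand $c$ is below $\ell_q$ and $b$ is above $\ell_p$, so $cq_1$, $cq_0$ and $bp_2$ are invisible.

The remaining pairs in (V1)--(V4) and (I1) are settled by these limiting slopes, where $b'=b_{i+1}$ is present only for $i<k$.
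\[
\begin{array}{l|l|l}
\text{from}&\text{to}&\text{slopes}\\\hline
\alpha,\beta&a,\ c,\ q,\ u&-3,\ 1,\ 2,\ 7/2\\
\alpha,\beta&b,\ p,\ u^-&-1,\ 2,\ 5/2\\
u^-&\beta,\ b,\ p&5/2,\ 11/3,\ 4\\
u&a,\ c,\ q&17/3,\ 6,\ 8\\
c&q,\ u,\ v,\ p',\ b'&4,\ 6,\ (19/3\text{ or }25/4),\ 20/3,\ 7\\
a&q,\ c&9/2,\ 5
\end{array}
\]
In detail, the first two rows give (V2). They also show that $\beta$ blocks $\alpha a$ and that $\alpha$ blocks $\beta b$. The next two rows give (V3), since $u$ sees the $p'_j$ with no bottom vertex in between. The fifth row gives the pairs at $c$ in (V4); for $i<k$, the segment $cv$ passes below $\alpha_{i+1}$ because its slope exceeds the slope $4$ of the next slit. The pairs $vp'_j$ belong to the next stage, or to (V3) of the right half. The last row shows that $c$ blocks $aq_2$.

It remains to check (V5) and (I2). Up to $O(\eps^2)$,
\begin{align*}
t_\alpha(p_j)&=\tfrac12+\tfrac{\eps}{12}\mu_j,& t_\beta(p_j)&=t_\alpha(p_j)+\tfrac{\eps}{24}\delta,\\
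t_\alpha(q_l)&=\tfrac12+\tfrac{\eps}{12}\lambda_l,& t_\beta(q_l)&=t_\alpha(q_l)-\tfrac{\eps}{24}\delta .
\end{align*}
Criterion \eqref{eq:see} uses only (V2) and the slit, so Lemma~\ref{lem:numbers}(a) gives the required pairs $p_jq_l$. Only $u$ can block a segment $q_lp'_j$, and this segment passes at signed height $\frac\eps2(5\lambda_l-3\mu'_j)+O(\eps^2)$ above $u$. So Lemma~\ref{lem:numbers}(b) gives the other pairs.
\end{proof}

\medskip\noindent\textbf{Adding Tips.} To prevent other boundary cycles, we add vertices of degree two. Call the paths $B_i,T_i,B_i^*,T_i^*$ and $(m_0,m_1,m_2)$ \emph{strands}. Call the first and last vertices of the strands, together with $u_0$ and $u_0^*$, \emph{ends}.

Each edge of a strand joins two vertices that are consecutive in abscissa. We replace it by two edges through a new vertex, its \emph{tip}. The tip lies outside the polygon, vertically above or below the midpoint of the old edge, at a distance of $M$ times the horizontal width of that edge. Here $M$ is a large absolute constant. The added triangles lie in vertical strips with disjoint interiors. So the resulting polygon $P(w,w^*)$ is simple and monotone, and visibility among the old vertices is unchanged.

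The polygon has $n=48k+7$ vertices. We call the rank of a vertex by abscissa its \emph{position}. The positions of the named vertices and the tips, and the boundary cycle $C$, depend only on $k$.

\begin{lemma}\label{lem:local}
There is an absolute constant $D\ge60$ such that $P(w,w^*)$ has the following properties.
\begin{enumerate}
\item[(a)] The positions of a visible pair differ by at most $60$. If a ray from a vertex $x$ first leaves the polygon through an edge, then the endpoints of that edge are within $60$ positions of $x$.
\item[(b)] If $x,y,z$ are in order of position, and $x$ and $z$ are more than $D$ positions apart, then $[xyz]>0$.
\item[(c)] Each tip sees only its two neighbors on $C$.
\item[(d)] For $1\le i\le k$, neither $u_{i-1}$ nor $p_{i,0}$ sees an end to the right of $\beta_i$, and $\alpha_i$ sees no end to the right of $p_{i+1,0}$. The mirror statements hold in the right half.
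\end{enumerate}
\end{lemma}
\begin{proof}
(a) The slits cut the polygon into \emph{rooms}. The central room has $33$ vertices and every other room has at most $26$. The vertices of a room have consecutive positions. In frame $i$, the slit after $\alpha\beta$ is near $(8,40)$, or near $\sigma(0,0)=(10,65)$ if $i=k$. A segment from near the origin to either point passes above the cluster at $(5,22)$. So no segment in the polygon meets two slits, and every such segment lies in two adjacent rooms. These have at most $57$ vertices together.

(b) Use frame 1 for the whole polygon, and let $\Gamma$ be the path through the old vertices in order of abscissa. We claim that its slope at abscissa $X$ is $X/2+O(1)$, with an absolute constant. In the frame of its own stage, each piece of $\Gamma$ has bounded abscissa and bounded slope $s$. The map $\varphi$ preserves $s-X/2$, and $\sigma$ replaces $s-X/2$ by $8-(s-X/2)$. This proves the claim.

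Inserting the tips changes slopes by $2M$, so the claim also holds for the path through all vertices. Hence the segment between any two vertices, of abscissae $X$ and $X'$, has slope $(X+X')/4+O(1)$. The slope of $yz$ therefore exceeds that of $xy$ once $X(z)-X(x)$ is larger than some constant. Every unit interval of abscissae contains boundedly many vertices, so (b) follows.

(c) Suppose that a tip sees a vertex other than its two neighbors. The segment between them crosses the old edge at that tip, and then reaches an old vertex or another old strand edge. So it contains two distinct points of $\Gamma$, which are at bounded horizontal distance by the proof of (a). Its slope thus differs from that of the old edge by a constant independent of $M$. But a line through the tip and a point of the old edge is vertical, or has slope differing from that of the edge by at least $2M$. For large $M$ this is a contradiction.

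(d) Work in frame $i$. A segment from $u^-$ or $p_0$ to a vertex right of $\beta$ passes below $\alpha$ and above $\beta$. So it follows $Y=\frac52X$ or $Y=2X$ up to $O(\eps)$. Both lines pass below $u=(4,14)$, which is the first end to the right of $\beta$.

A segment from $\alpha$ to a vertex right of $p'_0$ passes below $p'_0$, so its slope is at most $22/5+O(\eps)$. If $i=k$, it cannot reach $m_2$, because $\ell_{p'}$ is steeper. All other ends to the right of $p'_0$ have $X\ge6$, and at $X=6$ the segment would be below the bottom chain, whose height there is $27+O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:ham}
Let $G$ be a graph on the same vertices that contains $C$ and whose adjacency satisfies (c) and (d) of Lemma~\ref{lem:local}. Then $C$ is the only Hamiltonian cycle of $G$.
\end{lemma}
\begin{proof}
By (c), a Hamiltonian cycle contains each strand, with its tips, as a path. Its other edges join ends: two at each of $u_0,u_0^*$, and one at every other end. By (d), the ends adjacent to $u_0$ or $p_{1,0}$ are among these two, $\alpha_1$ and $\beta_1$. The vertices $u_0$ and $p_{1,0}$ need three edge ends, and $\alpha_1,\beta_1$ can accept only two. So the cycle uses $u_0p_{1,0}$.

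Suppose inductively that the cycle contains the arc of $C$ from $u_{i-1}$ to $\alpha_i$ through all vertices left of $\beta_i$. The second edge at $u_{i-1}$ cannot go to $\alpha_i$, since that would close the cycle too early. By (d) it goes to $\beta_i$, and the arc continues along $B_i$ to $u_i$. For the same reason the second edge at $\alpha_i$ cannot go to $u_i$, so by (d) it goes to $p_{i+1,0}$. This continues the induction up to the edge $\alpha_km_0$. The right half is symmetric, and the one remaining edge must be $u_ku_k^*$.
\end{proof}

\section{Proving that No List of Conditions is Sufficient}
We now join the left half of one polygon to the right half of another. Let $N=2^{k-1}$, and let $r_1<\dots<r_N$ be the values of the words in $W_k$. For $1\le j<N$, let $P_j=P(w,w^*)$, where $r(w)=r_j$ and $r(w^*)=1/r_{j+1}$. Such words exist because the set of values is closed under inversion, and the polygon exists because $r_j/r_{j+1}<1$.

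\medskip\noindent\textbf{Codes.} We encode $P_j$ as a word of length $n$, with one letter for each position. Using offsets from the position of a vertex $x$, its letter records:
\begin{itemize}
\item the chain containing $x$ (we assign $u_0$ and $u_0^*$ to the bottom chain);
\item the vertices that $x$ sees;
\item for each such vertex $z$, the edge through which the ray from $x$ through $z$ first leaves the polygon, if this ray continues inside the polygon beyond $z$;
\item the orientations of all triples formed by $x$ and two of the next $D$ vertices.
\end{itemize}
By Lemma~\ref{lem:local}(a), the letters come from a finite alphabet $\Sigma$ that does not depend on $k$.

Any word over $\Sigma$ can be \emph{decoded} into four relations on its positions. Two positions are adjacent if the letter of the left one says so. The cyclic order runs rightward through the bottom positions and leftward through the top positions. The blocker relation is obtained from the recorded edges and the cyclic order, by the definition of a designated blocker. A triple listed from left to right has its recorded orientation if its first and last positions differ by at most $D$, and is positive otherwise. By Lemma~\ref{lem:local}(a) and (b), the code of $P_j$ decodes to the description of $P_j$.

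\begin{lemma}\label{lem:automaton}
For every condition $\Phi$ there is a deterministic finite automaton that accepts exactly the words over $\Sigma$ whose decoding satisfies $\Phi$.
\end{lemma}
\begin{proof}
Each of the four decoded relations is first-order definable from the letters and the order of the positions. An edge of the decoded graph is given by its left position and an offset of at most $60$. So a set of edges is given by $60$ sets of positions, and its size is the sum of their sizes. Thus $\Phi$ translates into a sentence of counting monadic second-order logic about the word, and Theorem~\ref{thm:buchi} applies.
\end{proof}

Let $h$ be the position of $m_1$. For $j<l$, let $S_{l,j}$ be the decoding of the word that has the first $h$ letters of $P_l$ followed by the remaining letters of $P_j$. Let $G_{l,j}$ be its graph. It has bandwidth at most $60$.

\begin{lemma}\label{lem:paste}
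Let $j<l$, and suppose that the codes of $P_j$ and $P_l$ agree at all positions within $D$ of $h$. Then $G_{l,j}$ is not isomorphic to the visibility graph of any simple polygon.
\end{lemma}
\begin{proof}
The graph $G_{l,j}$ agrees with the visibility graph of $P_l$ on the positions up to $h+D$, and with that of $P_j$ on the positions from $h-D$ on. A pair covered by neither statement is more than $60$ positions apart, and is a non-edge in all three graphs. So every edge or non-edge common to $P_j$ and $P_l$ persists in $G_{l,j}$. By Lemma~\ref{lem:ham}, its only Hamiltonian cycle is $C$.

The requirements of the left half of the pattern involve only positions up to that of $u_k^*$, which is $h+3$. Those of the right half involve only positions from $h-3$ on. So $G_{l,j}$ meets the requirements of $\Pi(w,w^*)$, where $r(w)=r_l$ and $r(w^*)=1/r_{j+1}$. A simple polygon with this visibility graph would have boundary $C$, so it or its mirror image would fit the pattern. Necessary Condition~\ref{nc:product} would then give $r_l<r_{j+1}$, although $l\ge j+1$.
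\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a condition that holds for the description of every monotone simple polygon. Then $\Phi$ also holds for a structure whose graph
\begin{enumerate}
\item has bandwidth at most $60$, and hence maximum degree at most $120$;
\item is the visibility graph of a pseudo-polygon; and
\item is not isomorphic to the visibility graph of any simple polygon.
\end{enumerate}
Consequently, the visibility graphs of simple polygons are not definable in counting monadic second-order logic, with or without a given boundary cycle. Moreover, no finite list of necessary conditions can be added to the five conditions of Theorem~\ref{thm:gkw} to make them sufficient for simple polygons.
\end{theorem}
\begin{proof}
Take the automaton for $\Phi\wedge\Phi_0$. It accepts the code of every $P_j$. For each $j$, record its state after the first $h$ letters of that code, together with the $2D+1$ letters centered at position $h$. The number of possible records does not depend on $k$. So for large $k$, two of the $2^{k-1}-1$ indices, say $j<l$, have the same record.

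The automaton then accepts the first $h$ letters of $P_l$ followed by the remaining letters of $P_j$. Hence $S_{l,j}$ satisfies $\Phi\wedge\Phi_0$. Its graph is the visibility graph of a pseudo-polygon by Theorem~\ref{thm:gkw}, and of no simple polygon by Lemma~\ref{lem:paste}. For the consequences, apply this to a proposed defining sentence, or to the conjunction of the proposed conditions.
\end{proof}

This proof uses only that the number of polygons $P_j$ is unbounded. Since that number is exponential in $n$, we can also allow conditions that depend on a large amount of auxiliary data.

A \emph{local test} of radius $d\ge1$ with $s$-bit labels applies to an $n$-vertex graph with a given Hamiltonian cycle. Each vertex examines the subgraph induced by the vertices within distance $d$ of it, with their labels and their indices along the cycle. It accepts or rejects by an arbitrary rule, which may depend on $n$. The graph \emph{passes} if some labeling makes every vertex accept. These are the locally checkable proofs of \cite{GS}.

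\begin{theorem}\label{thm:local}
Let $n=48k+7$. Suppose that a local test of radius $d$ with $s$-bit labels is passed by every $n$-vertex visibility graph of a monotone simple polygon. Suppose that it is failed by every $n$-vertex pseudo-polygon visibility graph of bandwidth at most $60$ that belongs to no simple polygon. Then $d(s+1)=\Omega(n)$.
\end{theorem}
\begin{proof}
Index the vertices along $C$ from $u_0$, and fix an accepted labeling of each $P_j$. Record the state of the automaton for $\Phi_0$ after $h$ letters, together with the letters and labels at all positions within $dD$ of $h$. There are at most $O(1)\cdot(|\Sigma|2^s)^{2dD+1}$ possible records.

Suppose that $j<l$ have the same record. As before, $G_{l,j}$ belongs to a pseudo-polygon and to no simple polygon. Give it the labels of $P_l$ up to position $h$, and those of $P_j$ afterwards. A vertex at position at most $h$ examines only positions up to $h+60d$, where the labeled graph agrees with that of $P_l$. So it accepts. Every other vertex accepts because it does so in $P_j$. This contradicts the hypothesis. Hence the $2^{k-1}-1$ records are distinct, and taking logarithms gives the bound.
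\end{proof}

Finally, because conditions may mention orientations, the main theorem also applies to point sets. An \emph{abstract order type} is the orientation relation of a pseudo configuration of points in general position. It is \emph{realizable} if it is the orientation relation of a set of points with straight lines. Bokowski and Sturmfels \cite{BS} showed that finitely many excluded minors cannot characterize realizability. We obtain the analogue for order types of the theorems of \cite{MNW,FMM}.

\begin{corollary}\label{cor:ot}
No sentence of counting monadic second-order logic defines the realizable order types among the abstract order types.
\end{corollary}
\begin{proof}
Suppose that $\Psi$ does. Abstract order types are defined by finitely many first-order axioms \cite{Kn}. It is also a first-order statement about orientations that the cyclic order traces a simple counterclockwise polygon whose visibility graph is the given graph. Indeed, orientations decide whether two segments cross and which vertices are on the convex hull. A simple polygon is counterclockwise if and only if it turns left at its hull vertices. Two nonconsecutive vertices see each other if and only if their segment crosses no edge and starts into the interior angle.

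Let $\Phi$ be the conjunction of $\Psi$, the axioms and this statement. It holds for every simple polygon. In the structure given by Theorem~\ref{thm:main}, the orientation relation is then realizable. Joining the points of a realization in the given cyclic order produces a simple polygon with that structure's graph as its visibility graph, a contradiction.
\end{proof}

\end{document}
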